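\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\GammaLA}{\Gamma_{L,A}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Hone}{\mathrm H^1}
\newcommand{\Zone}{\mathrm Z^1}

\title[Coprime indices and the extra generator]{Subgroups of coprime index and the need for an extra generator}
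\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a family of $d$-generated subgroups whose
indices have no common prime divisor.  Sater proved that $G$ is generated by
$d+1$ elements.  For $d\geq2$ we show that $d$ elements suffice, with exactly
two exceptions.  In the first, $G$ maps onto an extension of $\mathbb F_p^d$
by a nontrivial group of scalars.  In the second, $G$ has a nonabelian crown
whose multiplicity lies in an explicit, asymptotically tight interval, and a
member of the family covers a fixed proportion of that crown.  In particular,
only the first exception arises when the subgroups are soluble.  The main step
is the inequality $\dim\mathrm H^1(G,V)\leq(d-1)\dim V$ for absolutely
irreducible modules $V$ of dimension greater than one in characteristic $p$.
It holds whenever $G$ has a $d$-generated subgroup of index prime to $p$.
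\end{abstract}

\maketitle

\section{Introduction}

Let $d(X)$ be the smallest number of elements that generate a finite group
$X$.  Call a nonempty family $\mathcal H$ of subgroups of a finite group $G$ a
\emph{coprime $d$-family} if
\[
 d(H)\leq d\quad(H\in\mathcal H),
 \qquad
 \gcd\{\lvert G:H\rvert:H\in\mathcal H\}=1.
\]
For a group with such a family, Kov\'acs and Sim obtained $d(G)\leq d+1$ in
the soluble case \cite{KS}, and Lucchini obtained $d(G)\leq d+2$ in general
\cite{Luc00}.  Sater recently proved $d(G)\leq d+1$ for all finite groups
\cite{Sater}, which settles Kourovka Problem~21.87.  We determine when the
extra generator is needed.

A \emph{scalar group of rank $d$} is a group $\Fp^d\rtimes D$, where $p$ is
prime and $1\neq D\leq\Fp^\times$ acts by scalar multiplication.  For a
monolithic group $L$ with nonabelian socle $A$, let $L_k$ be its $k$th
crown-based power, let $\GammaLA$ be the group of automorphisms of $L$ that
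act trivially on $L/A$, and put
\[
 \nu_L(d)=|A|^d/|\GammaLA|.
\]
Let $P_{L,A}(d)$ be the proportion of the lifts of a generating $d$-tuple of
$L/A$ that generate $L$.  These notions are recalled in
Section~\ref{sec:crowns}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $G$ be a finite group with a coprime $d$-family
$\mathcal H$.  Then $d(G)\leq d$ unless one of the following holds, in which
case $d(G)=d+1$.
\begin{enumerate}
\item[(i)] Some quotient of $G$ is a scalar group of rank $d$.
\item[(ii)] Some quotient of $G$ is a crown-based power $L_k$, where $L$ has
nonabelian socle $A$, $d(L)\leq d$, and
\begin{equation}\label{eq:window}
 P_{L,A}(d)\,\nu_L(d)\leq k-1\leq\nu_L(d).
\end{equation}
\end{enumerate}
The upper bound in \eqref{eq:window} holds for every quotient $L_k$ of $G$
with nonabelian socle.  In case \textup{(ii)}, the image of some
$H\in\mathcal H$ contains at least $\frac{16}{53}(k-1)$ of the $k$ minimal
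normal subgroups of $L_k$.
\end{theorem}

Both exceptions occur for every $d\geq2$.  Every scalar group occurs in (i),
and every $L$ occurs in (ii) once $d\geq d(L)+4$; see
Section~\ref{sec:examples}.  Since $P_{L,A}(d)\to1$ as $|A|\to\infty$
\cite{LMo}, the upper bound in \eqref{eq:window} is asymptotically sharp.  The
corresponding bound in \cite{Sater} is $k\leq\frac12|A|\,\nu_L(d)$.

The last assertion of the theorem lets one rule out (ii) by looking only at
the given subgroups.

\begin{corollary}\label{cor:main}
Let $d\geq2$, and let $\mathcal H$ be a coprime $d$-family in a finite group
$G$.  Suppose that the members of $\mathcal H$ are soluble or, more generally,
that each nonabelian simple group $S$ occurs fewer than
$8|S|^{d-1}/(45\lvert\Out S\rvert)$ times as a composition factor of each
member.  Then $d(G)\leq d$ if and only if no quotient of $G$ is a scalar group
of rank $d$.
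\end{corollary}

When $\mathcal H$ consists of the Sylow subgroups, the bound $d+1$ is due to
Kov\'acs \cite{Kov} for soluble groups and to Guralnick \cite{Gur} and
Lucchini \cite{Luc89} in general.  In that setting Lucchini identified the
scalar groups as the source of equality \cite{Luc97}.

Abelian chief factors are handled by the next theorem, in which $V$ need not
be faithful.

\begin{theorem}\label{thm:cohomology}
Let $d\geq2$, and let $H$ be a subgroup of a finite group $G$ of index prime
to $p$.  Suppose that the augmentation ideal of $\Fp H$ is a $d$-generated
module, as it is when $d(H)\leq d$.  Then
\[
 \dim\Hone(G,V)\leq(d-1)\dim V
\]
for every irreducible $\overline{\mathbb F}_pG$-module $V$ with $\dim V>1$.
\end{theorem}

Restriction to $H$ gives this inequality with an error term $\dim V^H$, which
is enough for Lucchini's bound $d+1$ for the augmentation ideal
\cite{Luc92}.  Removing the error term is easy for soluble groups.  In general
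it leads to a problem about almost simple groups, which we solve using the
cohomology bounds of Guralnick--Hoffman \cite{GH} and Guralnick--Tiep
\cite{GT}.

For nonabelian chief factors we follow Sater's plan of packing disjoint sets
of tuples into one fiber and comparing the result with the formulas of Dalla
Volta--Lucchini \cite{DVL} and Detomi--Lucchini \cite{DL}.  We replace his
automorphism orbits by larger classes, obtained by twisting one generator.
This device comes from the divisibility theorem of Klyachko and Mkrtchyan
\cite{KM}.  We also replace the prime $2$ by a prime supplied by Hertweck and
Kimmerle \cite{HK}.  With an arbitrary prime the same count yields Sater's
bound under a weaker index hypothesis.

\begin{theorem}\label{thm:weak}
Let $d\geq1$, and let $\mathcal H$ be a nonempty family of $d$-generated
subgroups of a finite group $G$.  Suppose that the order of each composition
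factor of $G$ has a prime divisor that does not divide
$\gcd\{\lvert G:H\rvert:H\in\mathcal H\}$.  Then $d(G)\leq d+1$.
\end{theorem}

All three theorems rely on the classification of finite simple groups.

\section{Preliminaries}

\subsection{The index hypothesis}

A prime $p$ fails to divide the gcd of the indices exactly when some
$H\in\mathcal H$ has index prime to $p$.  If $H$ has this property and
$N\unlhd G$, then $\lvert G/N:HN/N\rvert$ and $\lvert N:N\cap H\rvert$ divide
$\lvert G:H\rvert$, so they are prime to $p$.  Moreover, restriction
$\Hone(G,V)\to\Hone(H,V)$ is injective for every module $V$ in characteristic
$p$.  We use these facts without comment.

\subsection{Cocycles and augmentation ideals}

Fix a prime $p$ and put $F=\overline{\mathbb F}_p$.  Modules are
finite-dimensional.  For an $FX$-module $V$, write $z^1(X,V)$ and $h^1(X,V)$
for the dimensions of $\Zone(X,V)$ and $\Hone(X,V)$.  Let $a_p(X)$ be the
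least number of module generators of the augmentation ideal $I$ of $\Fp X$.
Since $\Zone(X,V)\cong\Hom_X(I,V)$, we have $a_p(X)\leq d$ if and only if
$z^1(X,V)\leq d\dim V$ for every irreducible $V$ (see \cite{CGK}).  The
inequality then holds for all $V$, and it can be rewritten as
\begin{equation}\label{eq:basic}
 h^1(X,V)\leq(d-1)\dim V+\dim V^X.
\end{equation}
Clearly $a_p(X/N)\leq a_p(X)\leq d(X)$ for $N\unlhd X$.  The first lemma is
standard.

\begin{lemma}[Abelian minimal normal subgroups]\label{lem:abelian}
Let $A$ be a minimal normal subgroup of a finite group $X$, and suppose that
$A$ is a $p$-group.  If $d(X/A)\leq m<d(X)$, then $a_p(X)>m$.
\end{lemma}

\begin{proof}
Each of the $|A|^m$ lifts of a generating $m$-tuple of $X/A$ generates a
complement to $A$, and different lifts generate different complements.  Hence
$|\Zone(X/A,A)|\geq|A|^m$.  The projection $X\to A$ along a complement is a
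cocycle that is not inflated from $X/A$.  So $|\Zone(X,A)|>|A|^m$, and we
extend scalars to $F$.
\end{proof}

\begin{lemma}[One-dimensional modules]\label{lem:linear}
Let $d\geq1$, and let $H\leq G$ have index prime to $p$, with
$a_p(H)\leq d$.  If $z^1(G,V)>d$ for a one-dimensional $FG$-module $V$, then
some quotient of $G$ is a scalar group of rank $d$.
\end{lemma}

\begin{proof}
The module $V$ is nontrivial, since otherwise
$z^1(G,V)=h^1(G,V)\leq h^1(H,V)\leq d$.  We have
$h^1(H,V)\geq h^1(G,V)\geq d$, so \eqref{eq:basic} shows that $H$ lies in
$N=C_G(V)$.  The elementary abelian group $\bar N=N/N'N^p$ has rank
$h^1(N,F)\leq h^1(H,F)\leq d$.  As $G/N$ is a $p'$-group,
$\Hom_G(\bar N,V)\cong\Hone(G,V)$ has dimension at least $d$.  It follows that
$\bar N\otimes F\cong V^d$.  Thus $G/N$ acts faithfully by scalars on
$\bar N\cong\Fp^d$, and $G/N'N^p$ splits over $\bar N$ by the
Schur--Zassenhaus theorem.
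\end{proof}

\subsection{Critical crowns}\label{sec:crowns}

Let $L$ be a finite group with a unique minimal normal subgroup
$A\cong S^n$, where $S$ is a nonabelian simple group.  The crown-based power
$L_k$ consists of the elements of $L^k$ whose coordinates are all congruent
modulo $A$.  Its minimal normal subgroups are the $k$ coordinate copies
$A_1,\ldots,A_k$ of $A$.  By Gasch\"utz's argument \cite{Gas}, the number
$P_{L,A}(m)|A|^m$ of generating lifts of a generating $m$-tuple of $L/A$ does
not depend on the tuple.

Since $C_L(A)=1$, we may regard both $L$ and $\GammaLA$ as subgroups of
$\Aut A$ containing $A$.  Then $\GammaLA/A$ is the centralizer of $L/A$ in
$\Out A$.  As $L$ is transitive on the simple factors of $A$, the stabilizer
of one factor in $\GammaLA/A$ embeds in $\Out S$.  Using
$\lvert\Out S\rvert\leq|S|/30$ \cite[Lemma~2.2]{Quick}, we obtain
\begin{equation}\label{eq:nu}
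 \nu_L(m)\geq\frac{|A|^{m-1}}{n\lvert\Out S\rvert}
 \geq\frac{30\,|A|^{m-1}}{n|S|}.
\end{equation}

\begin{proposition}[Generation of crowns]\label{prop:crown}
Let $m\geq2$.
\begin{enumerate}
\item[(a)] Suppose that a finite group $X$ has no abelian minimal normal
subgroup, that $d(X)>m$, and that all proper quotients of $X$ are
$m$-generated.  Then $X\cong L_k$ for some $k$ and some $L$ as above.
\item[(b)] If $L$ is as above and $d(L/A)\leq m$, then $d(L)\leq m$ and
$P_{L,A}(m)\geq53/90$.  Moreover, $d(L_k)>m$ if and only if
$k-1\geq P_{L,A}(m)\,\nu_L(m)$.
\end{enumerate}
\end{proposition}

Part (a) and the last assertion of (b) are \cite[Theorems~1.4 and~2.7]{DVL}.
The bound on $d(L)$ is the main theorem of \cite{LMe}, and the bound $53/90$
is \cite[Theorem~1.1]{DL}.

\subsection{Results on simple groups}

Call a prime $p$ dividing $|S|$ \emph{rigid} for $S$ if every automorphism of
$S$ that fixes a Sylow $p$-subgroup pointwise is inner.

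\begin{proposition}[Hertweck--Kimmerle]\label{prop:HK}
Every finite nonabelian simple group has a rigid prime.
\end{proposition}

See \cite[Theorem~14]{HK}.

\begin{proposition}[Guralnick--Hoffman]\label{prop:GH}
If $V$ is a faithful irreducible module for a finite group $K$, then
$h^1(K,V)\leq\frac12\dim V$.
\end{proposition}

See \cite[Theorem~1]{GH}.

\begin{proposition}[Guralnick--Tiep]\label{prop:GT}
Let $S$ be a finite simple group of Lie type, twisted or untwisted, in
characteristic different from $p$, and let $B$ be a Borel subgroup.  If $V$ is
an irreducible $FS$-module with $V^B=0$, then $h^1(S,V)\leq1$.
\end{proposition}

See \cite[Theorem~1.3 and Section~6]{GT}.

\begin{proposition}[Di Martino--Pellegrini--Zalesski]\label{prop:DPZ}
Let $S$ be a sporadic simple group and let $1\neq x\in S$.  Then $S$ is
generated by three conjugates of $x$, except possibly when $x$ lies in class
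$3A$ of $Suz$, lies in class $2A$ of $J_2$, $Co_2$, $Fi_{22}$, $Fi_{23}$ or
$\mathbb B$, or is an involution in $\mathbb M$.
\end{proposition}

This is contained in \cite[Theorem~3.1]{DPZ}.

\section{First cohomology}\label{sec:cohomology}

In this section we prove Theorem~\ref{thm:cohomology}.  Fix $p$, and choose a
counterexample $(G,H,V,d)$ with $|G|$ as small as possible, allowing all
$d\geq2$.  Thus $a_p(H)\leq d$, and with $r=\dim V\geq2$ we have
\begin{equation}\label{eq:counter}
 h^1(G,V)\geq(d-1)r+1.
\end{equation}
Applying \eqref{eq:basic} to $H$ gives $V^H\neq0$.  In particular $V|_H$ is
reducible and $H\neq G$.  Put $C=C_G(V)$ and $K=G/C$, and use bars for images
in $K$.  Inflation identifies $\Hone(K,V)$ with a subspace of $\Hone(G,V)$.

\subsection{Reduction to an almost simple group}

For $H\leq M\leq G$ and a proper $M$-submodule $U$ of $V$, set
\[
 E(M,U)=\ker\bigl(\Hone(G,V)\to\Hone(M,V/U)\bigr).
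\]

\begin{lemma}[Small kernel]\label{lem:kernel}
We have $E(M,U)\subseteq\Hone(K,V)$, and so $\dim E(M,U)\leq r/2$.
\end{lemma}

\begin{proof}
Let the cocycle $\delta$ represent a class in $E(M,U)$.  Coboundaries vanish
on elements that act trivially, so $\delta(C\cap M)\subseteq U$.  The map
$\delta|_C$ is a $G$-equivariant homomorphism whose image is a $p$-group.  As
$\lvert C:C\cap M\rvert$ is prime to $p$, we get
$\delta(C)=\delta(C\cap M)\subseteq U$.  The span of $\delta(C)$ is therefore
a proper $G$-submodule, and $\delta(C)=0$.  The dimension bound follows from
Proposition~\ref{prop:GH}.
\end{proof}

\begin{lemma}[Large head]\label{lem:head}
The module $V|_H$ has no trivial quotient.  It has a unique maximal submodule,
and this submodule has dimension less than $r/2$.
\end{lemma}

\begin{proof}
Let $U$ be a maximal $H$-submodule, and put $W=V/U$ and $E=E(H,U)$.  If $W$ is
nontrivial, then \eqref{eq:basic} and \eqref{eq:counter} give
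$\dim E>(d-1)\dim U$, whence $\dim U<r/2$.  Two distinct maximal submodules
would span $V$, so it remains only to exclude the case that $W$ is trivial.

In that case $h^1(H,W)\leq d$, and
\[
 r/2\geq h^1(K,V)\geq\dim E\geq(d-1)r+1-d=(d-1)(r-1).
\]
Hence $r=d=2$ and equality holds throughout.  Thus $E=\Hone(K,V)\neq0$, and
$\Hone(G,V)\to\Hom(H,W)$ is onto.  In particular $p$ divides $|K|$, and hence
$|\bar H|$.  If $H$ fixed a vector outside $U$, then $\bar H$ would be
diagonalizable and so a $p'$-group.  Therefore $V^H=U$, and $\bar H$ is a
nontrivial $p$-group.  Choose a nonzero homomorphism $\chi:H\to W$ vanishing
on $C\cap H$, and a cocycle $\delta$ on $G$ whose class maps to $\chi$.  Then
$\delta(C\cap H)\subseteq U$.  As in the proof of Lemma~\ref{lem:kernel}, the
class of $\delta$ lies in $\Hone(K,V)=E$.  This gives $\chi=0$, a
contradiction.
\end{proof}

\begin{lemma}[Simple socle]\label{lem:socle}
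The socle $S$ of $K$ is a nonabelian simple group of order divisible by $p$.
Restriction $\Hone(K,V)\to\Hone(S,V)$ is injective, and $V|_S$ is a direct sum
of $e$ copies of a nontrivial irreducible module $V_0$, for some $e\geq1$.
\end{lemma}

\begin{proof}
We first show that $V$ is primitive.  Suppose that $G$ permutes the summands
of $V=V_1\oplus\cdots\oplus V_t$ transitively, with $t>1$.  By
Lemma~\ref{lem:head}, $V|_H$ is indecomposable, so $H$ is transitive too.  Let
$G_1$ and $H_1$ be the stabilizers of $V_1$ in $G$ and $H$.  Then
$\lvert G_1:H_1\rvert=\lvert G:H\rvert$ and $V|_H=\Ind_{H_1}^HV_1$.  If
$\dim V_1=1$, then $V^H\neq0$ forces $H_1$ to act trivially on $V_1$, and
$V|_H$ has a trivial quotient.  So $\dim V_1>1$.  Put $d_1=(d-1)t+1$.
Shapiro's lemma and \eqref{eq:basic} give
\[
 h^1(H_1,Y)=h^1(H,\Ind_{H_1}^HY)\leq(d_1-1)\dim Y+\dim Y^{H_1}
\]
for every $FH_1$-module $Y$, so $a_p(H_1)\leq d_1$.  Also
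$h^1(G_1,V_1)=h^1(G,V)>(d_1-1)\dim V_1$.  This contradicts the minimality of
$|G|$.

The proof of Lemma~\ref{lem:head} shows that $\Hone(K,V)\neq0$.  If
$1\neq N\unlhd K$, then $V^N=0$, so $N$ is not a $p$-group and
$\Hone(K,V)$ embeds in $\Hone(N,V)$.  In particular $p$ divides $|N|$.  Hence
$S$ is a direct product of nonabelian simple groups.  By primitivity $V|_S$ is
homogeneous.  Its constituent $V_0$ is a tensor product of nontrivial
irreducible modules, one for each simple factor.  Since $\Hone(S,V_0)\neq0$,
the K\"unneth formula shows that there is only one factor.
\end{proof}

Now fix a maximal subgroup $M$ of $G$ containing $H$.  By minimality,
\begin{equation}\label{eq:induction}
 h^1(M,Y)\leq(d-1)\dim Y
 \qquad(Y\text{ irreducible},\ \dim Y>1).
\end{equation}
In view of \eqref{eq:counter}, $V|_M$ is reducible.  Hence $MC\neq G$, so
$C\leq M$ and $\bar M$ is maximal in $K$.  By Lemma~\ref{lem:head}, $V|_M$ has
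a unique maximal submodule $U$, and $W=V/U$ has dimension greater than $r/2$.
For the rest of the section put
\[
 u=\dim U,\qquad E=E(M,U),\qquad X=\bar M\cap S.
\]
The group $X$ contains a Sylow $p$-subgroup of $S$.  From
\eqref{eq:counter}, \eqref{eq:induction} and Lemma~\ref{lem:kernel} we obtain
\begin{equation}\label{eq:key}
 1\leq u\leq(d-1)u<\dim E\leq r/2.
\end{equation}

\begin{lemma}[The maximal subgroup]\label{lem:maximal}
The following statements hold.
\begin{enumerate}
\item[(a)] The group $O^{p'}(\bar M)$ maps onto $C_p\times C_p$, and $X$ has
at least two composition factors of order $p$.
\item[(b)] We have $X\neq S$, $K=\bar MS$ and $O_{p'}(\bar M)=1$, and
$\bar M$ has no normal subgroup of order $p$.
\item[(c)] The module $V^*|_X$ is not isomorphic to the twist of $V|_X$ by any
automorphism of $X$.  In particular $V_0$ is not self-dual.
\item[(d)] We have $h^1(S,V_0)\geq2$.
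\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T$ be $\bar M$ or $X$.  Restriction embeds $E$ in $\Hone(T,V)$, and
the image maps to zero in $\Hone(T,W)$.  The long exact sequence gives
$h^1(T,U)\geq\dim E$.  By \eqref{eq:key}, some composition factor $Y$ of
$U|_T$ satisfies $h^1(T,Y)>(d-1)\dim Y$.

For $T=\bar M$, \eqref{eq:induction} forces $\dim Y=1$.  Then
$\Hone(\bar M,Y)$ has dimension at least two and embeds in
$\Hom(O^{p'}(\bar M),F)$.  This gives the first assertion.  For $T=X$, put
$N=C_X(Y)$ and $|N/N'N^p|=p^a$.  Inflation--restriction and
Proposition~\ref{prop:GH} give
\[
 \dim Y+1\leq h^1(X,Y)\leq h^1(X/N,Y)+\dim\Hom_X(N,Y)
 \leq\frac{\dim Y}2+\frac a{\dim Y}.
\]
Hence $a\geq2$.

(b) We claim that no nontrivial normal subgroup $N$ of $\bar M$ acts
semisimply on $V$.  If one did, then its homogeneous components would be
permuted transitively by $\bar M$, because $V|_{\bar M}$ is indecomposable.
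We have just seen that $V|_{\bar M}$ has a one-dimensional composition factor.
Its restriction to $N$ is $\bar M$-invariant, so $N$ would act by scalars.
This is impossible since $Z(K)=1$.

The claim gives $O_{p'}(\bar M)=1$ and $X\neq S$, and so $K=\bar MS$.  If
$\gen x\unlhd\bar M$ had order $p$, then the kernel and image of $x-1$ would
be proper $\bar M$-submodules whose dimensions sum to $r$.  This contradicts
$2u<r$.

(c) By the claim, $\soc(V|_X)$ and $\rad(V|_X)$ are nonzero proper
$\bar M$-submodules, so they lie in $U$.  Thus
\[
 \dim\soc(V|_X)\leq u<r-u\leq r-\dim\rad(V|_X)=\dim\soc(V^*|_X).
\]
Twisting by an automorphism does not change the dimension of the socle.

(d) The nonzero module $\rad(V|_X)$ is a sum of $e$ copies of
$\rad(V_0|_X)$.  Hence $e\leq u<\dim E\leq h^1(S,V)=e\,h^1(S,V_0)$.
\end{proof}

\subsection{Elimination of the simple groups}

We regard $A_5$, $A_6$, $A_8$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(4)$,
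$\PSL_2(9)$, $\PSL_4(2)$, $\PSU_3(3)$ and $\PSL_2(8)$.  The Tits group is
treated with the sporadic groups.

\begin{lemma}[Cross characteristic]\label{lem:cross}
The group $S$ is not of Lie type in characteristic different from $p$.
\end{lemma}

\begin{proof}
Suppose that it is.  Let $(B,N)$ be its $BN$-pair, and write $B=QT$, where $Q$
is the unipotent radical and $T=B\cap N$.  By Lemma~\ref{lem:maximal}(d) and
Proposition~\ref{prop:GT}, $V_0^B\neq0$.  We show that this makes $V_0$
self-dual, contrary to Lemma~\ref{lem:maximal}(c).

Put $\epsilon=|Q|^{-1}\sum_{x\in Q}x$ and $\mathcal A=\epsilon FS\epsilon$.
By the Bruhat decomposition, $\mathcal A$ is spanned by the elements
$\epsilon n\epsilon$ with $n\in N$.  For an irreducible $FS$-module $Y$ with
$\epsilon Y\neq0$, the $\mathcal A$-module $\epsilon Y=Y^Q$ is irreducible and
determines $Y$.  This applies to $V_0$ and to $V_0^*$.  Because $N$ normalizes
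$T$ and $T$ commutes with $\epsilon$, the space $V_0^B$ is an
$\mathcal A$-submodule of $\epsilon V_0$.  Hence $\epsilon V_0=V_0^B$.

If $n\in N$ represents the Weyl group element $w$, then
$(|BwB|/|B|)\,\epsilon n\epsilon$ acts on $V_0^B$ as the standard basis
element $T_w$ of the Iwahori--Hecke algebra over $F$.  The parameters of this
algebra are invertible, and every trace function on it takes the same value on
$T_w$ and $T_{w^{-1}}$ \cite[Section~8.2, in particular Corollary~8.2.6]{GP}.
So $\epsilon n\epsilon$ and $\epsilon n^{-1}\epsilon$ have the same trace on
$V_0$.  The latter trace is also the trace of $\epsilon n\epsilon$ on $V_0^*$.
The irreducible $\mathcal A$-modules $\epsilon V_0$ and $\epsilon V_0^*$
therefore have equal characters.  As $F$ is algebraically closed, they are
isomorphic, and $V_0\cong V_0^*$.
\end{proof}

\begin{lemma}[Defining characteristic]\label{lem:defining}
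The group $S$ is not of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose that it is.  We use the standard theory in
\cite[Sections~2.5, 2.6 and~3.1]{GLS}.  By Tits's lemma, $X$ lies in a proper
parabolic subgroup, so $R=O_p(X)\neq1$.  Maximality gives $\bar M=N_K(R)$ and
hence $X=N_S(R)$.  By the Borel--Tits theorem, $X$ is a parabolic subgroup
with unipotent radical $R$.  Let $J$ be the set of simple roots of its Levi
factor.  Since $R$ is a normal $p$-subgroup of $\bar M$, we have
$[V,R]\subseteq U$.

The group $S$ is generated by $R$ and the opposite radical $R^-$, so
$V=[V,R]+[V,R^-]$.  As $2u<r$, the groups $R$ and $R^-$ are not conjugate.
Thus $J$ is not invariant under the opposition involution.  This forces $S$ to
be untwisted, of type $A_l$ with $l\geq2$, $D_l$ with $l\geq5$ odd, or $E_6$,
over some field $\mathbb F_q$.  In these types the opposition involution is
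the only nontrivial symmetry of the diagram.

Since $K=\bar MS$ preserves the $S$-class of $X$, it induces no symmetry of
the diagram.  Therefore $K/S$ has cyclic Sylow $p$-subgroups, and these are
trivial if $q=p$.  Also $\bar M$ normalizes every parabolic subgroup
containing $X$, so by maximality $J$ omits exactly one node.

Put $X_0=O^{p'}(X)$.  A homomorphism $X_0\to\Fp$ is determined by its
restrictions to the simple root subgroups $Q_\alpha$, since these generate a
Sylow $p$-subgroup.  If $\alpha$ has a neighbor $\beta\in J$, then $Q_\alpha$
is conjugate under $\gen{Q_\beta,Q_{-\beta}}\leq X_0$ to
$Q_{\alpha+\beta}=[Q_\alpha,Q_\beta]$, so $Q_\alpha\leq X_0'$.  A node
$\alpha$ with no neighbor in $J$ belongs to $J$ and is an end node adjacent to
the omitted node.  There are two such nodes only when the omitted node is the
middle node of $A_3$ or the branch node of $D_l$, and then $J$ is invariant
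under opposition.  So there is at most one such $\alpha$.

If $q\geq4$, then $\gen{Q_\alpha,Q_{-\alpha}}$ is perfect, and
$\Hom(X_0,\Fp)=0$.  If $q\leq3$, then $q=p$ and $\dim\Hom(X_0,\Fp)\leq1$.  The
Sylow $p$-subgroups of $O^{p'}(\bar M)/X_0$ are isomorphic to those of $K/S$.
In both cases we conclude that $\dim\Hom(O^{p'}(\bar M),\Fp)\leq1$, contrary
to Lemma~\ref{lem:maximal}(a).
\end{proof}

\begin{lemma}[Alternating groups]\label{lem:alternating}
The group $S$ is not $A_n$ with $n=7$ or $n\geq9$.
\end{lemma}

\begin{proof}
Suppose that it is.  Irreducible modules for the symmetric group are
self-dual.  So $K=A_n$ by Lemma~\ref{lem:maximal}(c), and $X=\bar M$.  By
Clifford's theorem and Lemma~\ref{lem:maximal}(c), $V^*$ is the twist of $V$
by any odd permutation.  If $X$ is intransitive or imprimitive, then it is the
full stabilizer in $A_n$ of a subset or a partition.  It is then normalized by
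a transposition, which contradicts Lemma~\ref{lem:maximal}(c).

Thus $X$ is primitive.  By Lemma~\ref{lem:maximal}(a), $p^2$ divides $|X|$.
If $p$ is odd, then $n\geq2p\geq p+3$ and $X$ contains a $p$-cycle.  If $p=2$,
then $X$ contains a double transposition.  Jordan's theorems
\cite[Section~3.3]{DM} give $X=A_n$, unless $p=2$ and $n=7$.  In that last
case $X\cong\PSL_3(2)$, contrary to Lemma~\ref{lem:maximal}(a).
\end{proof}

\begin{lemma}[Sporadic groups]\label{lem:sporadic}
The group $S$ is neither sporadic nor the Tits group.
\end{lemma}

\begin{proof}
Suppose otherwise.  We use the lists of maximal subgroups of $K$
\cite{Atlas,Wil,DLP} and two character values from \cite{Atlas}.  Put
$R=O_p(X)$.

Assume first that $R=1$.  By Lemma~\ref{lem:maximal}(a),(b), $X$ has trivial
Fitting subgroup and $p^2$ divides $\lvert X:\soc X\rvert$.  In the lists, no
$X$ with trivial Fitting subgroup has $\lvert X:\soc X\rvert$ divisible by the
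square of an odd prime.  Those of odd index in $S$ are
\[
 M_{10}<M_{11};\qquad M_{22},\ \PSL_3(4){:}2<M_{23};\qquad
 \PSU_4(3),\ M_{22},\ \PSL_3(4){:}2<McL.
\]
Each has $\lvert X:\soc X\rvert\leq2$.  Hence $R\neq1$.  By
Lemma~\ref{lem:maximal}(b), $Z(R)$ is not cyclic.

If $S$ is the Tits group, the lists give
$\lvert\bar M:O_p(\bar M)\rvert\leq96$.  Then $\dim W\leq9$ and $r<18$.  But
every nontrivial irreducible module for the Tits group has dimension at least
$26$ \cite{ModAtlas}.  So $S$ is sporadic.

We claim that $S$ is not generated by three conjugates of an element
$x\in R$.  Let $\mathcal Z$ be the space of cocycles $\delta\in\Zone(K,V)$
with $\delta(R)\subseteq U$.  Since $R$ acts trivially on $W$, this space
contains all coboundaries and all cocycles whose class lies in $E$.  By
\eqref{eq:key}, $\dim\mathcal Z\geq r+\dim E>3u$.  For $\delta\in\mathcal Z$
and $g\in K$, the cocycle identity gives
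\[
 \delta(gxg^{-1})=g\bigl(\delta(x)+(x-1)\delta(g^{-1})\bigr)\in gU.
\]
Hence some nonzero $\delta\in\mathcal Z$ vanishes on any three given
conjugates of $x$.  A cocycle on $K$ that vanishes on $S$ takes its values in
$V^S=0$.  This proves the claim.

Consequently every nonidentity element of $R$ is one of the exceptions in
Proposition~\ref{prop:DPZ}.  We take the groups in turn.
\begin{itemize}
\item If $S$ is $J_2$, $\mathbb B$ or $\mathbb M$, then $p=2$ and $R$ is
elementary abelian.  However, $O_2(X)$ is nonabelian for every maximal subgroup
$\bar M$ of odd index in $J_2$, $J_2.2$, $\mathbb B$ or $\mathbb M$.
\item If $S$ is $Fi_{22}$, $Fi_{23}$ or $Co_2$, then $R$ contains a four-group
whose involutions all lie in $2A$.  In the Fischer groups, a product of two
commuting $3$-transpositions is never a $3$-transposition.  In $Co_2$, the
character of degree $23$ has value $-9$ on $2A$, so its sum over the
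four-group would be negative.
\item If $S=Suz$, then $p=3$ and $X$ is $3^5{:}M_{11}$ or
$3^{2+4}{:}2(A_4\times2^2).2$, so $|R|\geq3^5$.  The character of degree $143$
has value $35$ on $3A$.  Its inner product with a nontrivial linear character
of $R$ would be $108/|R|$, which is not an integer.
\end{itemize}
Every case is impossible.
\end{proof}

By the classification of finite simple groups,
Lemmas~\ref{lem:cross}--\ref{lem:sporadic} leave no possibility for $S$.  This
completes the proof of Theorem~\ref{thm:cohomology}.

\section{Counting crown factors}

\begin{proposition}[Packing twisted classes]\label{prop:packing}
Let $L$ be monolithic with nonabelian socle $A\cong S^n$, let $p$ be a prime
dividing $|S|$, and let $d\geq1$.  Suppose that $H\leq L_k$ has index prime to
$p$ and that $d(H)\leq d$.
\begin{enumerate}
\item[(a)] We have $k-1\leq|A|^{d-1}$.
\item[(b)] If $p$ is rigid for $S$, then $k-1\leq\nu_L(d)$.
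\item[(c)] If $p$ is rigid for $S$, $d\geq2$ and
$k-1\geq\frac{53}{90}\nu_L(d)$, then $H$ contains at least
$\frac{16}{53}(k-1)$ of the groups $A_1,\ldots,A_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F$ be free on $x_1,\ldots,x_d$, and let $\mathcal N$ be the
normal closure of $x_2,\ldots,x_d$.  Thus $\mathcal F/\mathcal N$ is cyclic,
and $\mathcal N$ is generated by the conjugates of $x_2,\ldots,x_d$ under
powers of $x_1$.  Choose an epimorphism $\phi:\mathcal F\to H$.  Let
$\pi_j:L_k\to L$ be the $j$th projection, and put
\[
 \phi_j=\pi_j\phi,\qquad N=\phi(\mathcal N),\qquad N_j=\pi_j(N).
\]
All the $\phi_j$ induce the same map $\mathcal F\to L/A$.  Let $\Omega$ be the
set of homomorphisms $\mathcal F\to L$ that lift this map, so that
$|\Omega|=|A|^d$.

For each $j$, the group $H$ contains a Sylow $p$-subgroup $P_j$ of $A_j$.  The
images of the $P_j$ in the cyclic group $H/N$ form a chain.  Renumber so that
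$P_k$ has the largest image.  Then for $j<k$ and $x\in P_j$ there is
$y\in P_k$ with $xy\in N$.  It follows that
\begin{equation}\label{eq:tails}
 \pi_j(P_j)\leq N_j,\qquad
 \mathcal N\cap\ker\phi_i\neq\mathcal N\cap\ker\phi_j
 \qquad(i,j<k,\ i\neq j).
\end{equation}
For the second assertion, take $x\neq1$ and note that
$\pi_j(xy)\neq1=\pi_i(xy)$.

Let $\Delta=A$ in part (a), and let $\Delta=\GammaLA$ in parts (b) and (c).
We claim that
\begin{equation}\label{eq:centralizer}
 C_\Delta(N_j)=C_A(N_j)\qquad(j<k).
\end{equation}
Only the second case needs proof.  By \eqref{eq:tails}, an element of
$C_\Delta(N_j)$ fixes a Sylow $p$-subgroup of $A$ pointwise.  It therefore
normalizes each simple factor of $A$, and by rigidity it is inner on each.  So
it lies in $A$.

For $j<k$ define
\[
 \Omega_j=\{\psi\in\Omega:\psi|_{\mathcal N}=\gamma\phi_j|_{\mathcal N}
 \text{ for some }\gamma\in\Delta\}.
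\]
These sets are pairwise disjoint by \eqref{eq:tails}.  There are
$\lvert\Delta:C_\Delta(N_j)\rvert$ distinct maps
$\gamma\phi_j|_{\mathcal N}$.  For $c\in C_A(N_j)$, define $\psi_c\in\Omega$
by
\[
 \psi_c(x_1)=c\,\phi_j(x_1),\qquad\psi_c(x_i)=\phi_j(x_i)\quad(i\geq2).
\]
The elements $c\,\phi_j(x_1)$ and $\phi_j(x_1)$ induce the same automorphism
of $N_j$, so $\psi_c$ agrees with $\phi_j$ on $\mathcal N$.  Each map
$\gamma\phi_j|_{\mathcal N}$ thus has the $|C_A(N_j)|$ distinct extensions
$\gamma\psi_c$.  By \eqref{eq:centralizer}, $|\Omega_j|\geq|\Delta|$.  Hence
$(k-1)|\Delta|\leq|A|^d$, which proves (a) and (b).

For (c), put $L^*=A\,\pi_j(H)$, which does not depend on $j$.  We first show
that $L^*$ is transitive on the simple factors of $A$.  If not, then $n\geq2$
and $A$ contains a minimal normal subgroup $B$ of $L^*$ with
$|B|\leq|A|^{1/2}$.  The group $\tilde L=L^*/C_{L^*}(B)$ is monolithic with
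socle isomorphic to $B$.  Coordinatewise reduction maps $HA^k$ onto
$\tilde L_k$, and the image of $H$ has index prime to $p$.  Part (a) and
\eqref{eq:nu} give
\[
 \frac{53\,|A|^{d-1}}{3n|S|}\leq k-1\leq|B|^{d-1}\leq|A|^{(d-1)/2}.
\]
Thus $|S|^{n/2-1}\leq3n/53$, which is false for $n\geq2$.

So $L^*$ is monolithic with socle $A$.  By Proposition~\ref{prop:crown}(b), at
most $\frac{37}{90}|A|^d$ members of $\Omega$ fail to map onto $L^*$.  Suppose
that some $\psi\in\Omega_j$ does map onto $L^*$.  Then $\psi(\mathcal N)$
contains the derived subgroup of $L^*$, and hence contains $A$.  Therefore
$A\leq N_j\leq\pi_j(H)$.  It follows that $H\cap A_j$ is normal in $A_j$.
Since it contains $P_j$, it equals $A_j$.

Let $b$ be the number of $j<k$ with $A_j\nleq H$.  We have shown that
$b\,|\GammaLA|\leq\frac{37}{90}|A|^d$.  Hence
$b\leq\frac{37}{90}\nu_L(d)\leq\frac{37}{53}(k-1)$, which proves (c).
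\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose that $d(G)>d+1$, and let $X$ be a quotient of $G$ of least order with
$d(X)>d+1$.  Assume that $X$ has a minimal normal subgroup that is a
$p$-group.  Then some $H\in\mathcal H$ has index prime to $p$, and
\[
 z^1(G,V)\leq h^1(H,V)+\dim V\leq(d+1)\dim V
\]
for every $FG$-module $V$.  So $a_p(X)\leq a_p(G)\leq d+1$, contrary to
Lemma~\ref{lem:abelian}.

By Proposition~\ref{prop:crown} and \eqref{eq:nu}, it follows that
$X\cong L_k$, where $L$ has nonabelian socle $A\cong S^n$ and
\[
 k-1\geq\frac{53}{90}\,\nu_L(d+1)\geq\frac{53\,|A|^d}{3n|S|}>|A|^{d-1}.
\]
Some $H\in\mathcal H$ has index prime to a prime divisor of $|S|$.  Its image
in $X$ contradicts Proposition~\ref{prop:packing}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L_k$ be any quotient of $G$ for which $L$ has nonabelian socle $S^n$.
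Choose a rigid prime $p$ for $S$ by Proposition~\ref{prop:HK}, and a member of
$\mathcal H$ of index prime to $p$.  Apply
Proposition~\ref{prop:packing}(b),(c) to its image.  As
$P_{L,A}(d)\geq53/90$ in case (ii), this proves the last two assertions of the
theorem.

Suppose that $d(G)>d$, and let $X$ be a quotient of least order with
$d(X)>d$.  If $X$ has a minimal normal subgroup that is a $p$-group, then
$a_p(G)>d$ by Lemma~\ref{lem:abelian}.  So $z^1(G,V)>d\dim V$ for some
irreducible $FG$-module $V$.  Theorem~\ref{thm:cohomology} forces $\dim V=1$,
and Lemma~\ref{lem:linear} gives (i).  If $X$ has no abelian minimal normal
subgroup, then Proposition~\ref{prop:crown} gives $X\cong L_k$, with
$d(L)\leq d$ and the lower bound in \eqref{eq:window}.  Thus (ii) holds.

Conversely, a scalar group of rank $d$ has $d+1$ independent cocycles with
values in its natural one-dimensional module, namely the $d$ coordinate maps
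and a nonzero coboundary.  So it is not $d$-generated.  A group $L_k$ as in
(ii) is not $d$-generated by Proposition~\ref{prop:crown}(b).  In either case
$d(G)>d$, and Theorem~\ref{thm:weak} gives $d(G)=d+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that case (ii) of Theorem~\ref{thm:main} holds with $A\cong S^n$.  By
\eqref{eq:nu}, some member of $\mathcal H$ has at least
\[
 \frac{16}{53}(k-1)\,n\geq\frac8{45}\,n\,\nu_L(d)
 \geq\frac{8\,|S|^{d-1}}{45\lvert\Out S\rvert}
\]
composition factors isomorphic to $S$.  This is excluded by hypothesis.
\end{proof}

\section{Examples}\label{sec:examples}

In a scalar group $\Fp^d\rtimes D$, the subgroups $\Fp^d$ and $D$ form a
coprime $d$-family.  So every group in case (i) occurs.  We now turn to case
(ii).

\begin{proposition}\label{prop:examples}
Let $L$ be monolithic with nonabelian socle $A$.  Suppose that
$d\geq d(L)+4$, or that $L$ is the alternating group of degree $5$ and
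$d\geq2$.  Let $k$ be least with $d(L_k)>d$.  Then $L_k$ has a coprime
$d$-family, and it satisfies \textup{(ii)} but not \textup{(i)} in
Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Fix a prime $p$.  Let $P$ be a Sylow $p$-subgroup of $A$ if $p$ divides $|A|$,
and any nontrivial Sylow subgroup of $A$ otherwise.  Let $M$ be a maximal
subgroup of $L$ containing $N_L(P)$.  By the Frattini argument $L=MA$.  So $M$
is core-free, and $\lvert L:M\rvert=\lvert A:A\cap M\rvert$ is prime to $p$.
Burness, Liebeck and Shalev proved that a point stabilizer $M$ in a finite
primitive group $L$ satisfies $d(M)\leq d(L)+4$ \cite[Theorem~7]{BLS}.  All
subgroups of the alternating group of degree $5$ are $2$-generated.  In both
cases $d(M)\leq d$.

The subgroup $H=\{x\in L_k:\pi_k(x)\in M\}$ has index $\lvert L:M\rvert$.
Take a generating $d$-tuple of $L_{k-1}$.  By Gasch\"utz's lemma \cite{Gas},
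its image in $L/A\cong M/(M\cap A)$ lifts to a generating $d$-tuple of $M$.
Together these tuples generate a subgroup $H_0\leq H$ that projects onto both
$L_{k-1}$ and $M$.  The group $N=H_0\cap(A_1\times\cdots\times A_{k-1})$ is
normal in $L_{k-1}$, so it is a product of some of the $A_j$.  Since
$H_0\cap A^k$ projects onto $A^{k-1}$, we have
$|A|^{k-1}\leq|N|\,|M\cap A|<|N|\,|A|$.  Hence $N=A^{k-1}$ and $H_0=H$.  Thus
$d(H)\leq d$.

These subgroups, one for each $p$, form a coprime $d$-family.  Every soluble
quotient of $L_k$ is a quotient of $L/A$ and so is $d$-generated.  Therefore
(i) fails, and (ii) holds.
\end{proof}

\begin{remark}
Some condition on $d$ is necessary in Proposition~\ref{prop:examples}.  Let
$L$ be the regular wreath product $\PSL_2(17)\wr C_2^e$ with $e\geq2$, so that
$d(L)=e$.  A Sylow $2$-subgroup of $\PSL_2(17)$ is dihedral of order $16$ and
is maximal.  It follows that a proper subgroup of odd index in $L_k$ projects,
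in some coordinate, onto a Sylow $2$-subgroup $D_{16}\wr C_2^e$ of $L$.  It
therefore needs at least $e+2$ generators.  So this $L$ does not occur in case
(ii) for $d\leq d(L)+1$.

Theorem~\ref{thm:main} decides between $d(G)\leq d$ and $d(G)=d+1$ for every
group with a coprime $d$-family.  We have not determined which critical crowns
possess such a family in the range $d(L)\leq d\leq d(L)+3$.
\end{remark}

\section*{Dependencies}

The classification of finite simple groups is used directly in
Section~\ref{sec:cohomology}, and indirectly through
Propositions~\ref{prop:crown}--\ref{prop:DPZ} and the results quoted from
\cite{BLS,LMo,Quick}.  Lemma~\ref{lem:sporadic} relies on published lists of
maximal subgroups, on character tables, and on Proposition~\ref{prop:DPZ}.
Parts of those sources were obtained by computer.  No new machine computation
is used here.

\end{document}
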